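\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\cP}{{\mathcal P}}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Circular means and capacity]{Circular means and the least-squares bound for capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Ransford's sharp lower bound for the
logarithmic capacity of a compact plane set in terms of area integrals
of polynomials. Averaging over the fibres of a polynomial moves the
problem from the exterior of a lemniscate to a disk, where it reduces
to the monotonicity of the circular means of a subharmonic function.
The asymptotic form of the bound is recovered as well.
\end{abstract}

\maketitle

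\section{Introduction}

The logarithmic capacity $c(K)$ of a non-empty compact set
$K\subset\CC$ governs how small a monic polynomial can be on $K$.
Precisely, if $\cP_n$ denotes the monic polynomials of degree $n$, then
\begin{equation}\label{E:cap}
c(K)=\inf\Bigl\{\max_K|P|^{1/N}: N\ge1,\ P\in\cP_N\Bigr\};
\end{equation}
see \cite[Corollary~5.5.5]{Ra95}. This note concerns the least-squares
quantities
\[
b_n(K):=\inf_{p\in\cP_n}\Bigl(\frac{1}{\pi n}\int_K|p'|^2\,dA\Bigr)^{1/2}
\quad(n\ge1),
\]
where $A$ is area measure. Its purpose is to give a simpler proof of
the following theorem of Ransford \cite[Theorem~1.1]{Ra26}.

\begin{theorem}\label{T:bound}
If $K\subset\CC$ is compact and $n\ge1$, then
\begin{equation}\label{E:bound}
b_n(K)\le c(K)^n.
\end{equation}
\end{theorem}

The case $n=1$ is P\'olya's inequality $A(K)\le\pi c(K)^2$. The case
$n=2$ bounds the moment of inertia of $K$. It is due to P\'olya and
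Szeg\H o \cite[\S5.9]{PS51} for connected sets, and to Hansen and
Nadirashvili without that restriction. Ransford treated connected sets
for all $n$ in 1994, and arbitrary sets in \cite{Ra26}, where references
for this history can be found. Disks give equality for every $n$.

We keep the starting point of \cite{Ra26}: enclose $K$ in a lemniscate
of a polynomial $P$, and estimate the first non-zero Laurent coefficient
of the Cauchy transform $F$ of a conjugated orthogonal polynomial.
The difficulty lies in this estimate, because the exterior of the
lemniscate may be multiply connected. In \cite{Ra26} it is obtained by
bounding the Dirichlet integral of $F$ over the exterior from both sides.
The lower bound comes from a system of three Green identities on
truncated domains, involving the Green function and a multiple of
$|F|^2|P|^{2n/\deg P}$, and requires asymptotics at infinity for these
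functions and their derivatives. The upper bound comes from an
$L^2$-isometry on the whole plane.

Here we average $|F|^2|P|^{2n/\deg P}$ over the fibres of $P$ instead.
The result is a subharmonic function on a \emph{disk}, whatever the
connectivity of the lemniscate. Its circular means increase, and one
application of Green's area formula, on a bounded set, turns this fact
into the required estimate. No integral over an unbounded domain and no
estimate of a derivative at infinity is needed. A smaller saving comes
from orthogonalizing with respect to a smooth cut-off function, which
removes the mollification step of \cite{Ra26}.

The tools themselves are classical. Summation over fibres is the usual
trace under a proper holomorphic map, and the relation between areas and
derivatives of quadratic means is familiar from the area theorem and the
Hardy--Stein identity.

For completeness, we also derive the other two results of \cite{Ra26}.
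The capacity of a bounded Borel set is understood as the supremum of the
capacities of its compact subsets, with $c(\emptyset)=0$. The
\emph{minimal carrier capacity} $c_A(K)$ is the infimum of $c(E)$ over
the Borel sets $E\subset K$ with $A(K\setminus E)=0$.

\begin{theorem}\label{T:asymp}
Every compact set $K\subset\CC$ satisfies
\[
c_A(K)=\sup_{n\ge1}b_n(K)^{1/n}=\lim_{n\to\infty}b_n(K)^{1/n}.
\]
\end{theorem}

\begin{corollary}\label{C:asymp}
If $K$ has the same capacity as its interior, then the supremum and the
limit in Theorem~\ref{T:asymp} are equal to $c(K)$.
\end{corollary}

For the role of minimal carrier capacity in the theory of orthogonal
polynomials, see Stahl and Totik \cite{ST92}. A relative of
\eqref{E:bound}, with a weighted integral over $\CC$ in place of the
integral over $K$, was obtained by He, Testorf and Wang
\cite[Theorem~C]{HTW} from extension theorems of Ohsawa--Takegoshi type.
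Restricting their integral to $K$ gives \eqref{E:bound} with an extra
factor $\sqrt{n+1}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem~\ref{T:bound}}

We need one lemma, which rests on two textbook facts. A bounded function
that is subharmonic on a disk minus a finite set extends subharmonically
to the disk \cite[Theorem~3.6.1]{Ra95}. If a function is subharmonic on
$|w|<R$, then its mean over $|w|=t$ is non-decreasing for $0<t<R$
\cite[Theorem~2.6.8]{Ra95}. As usual, $F_z$ and $F_{\overline z}$ denote
the Wirtinger derivatives of $F$.

\begin{lemma}\label{L:means}
Let $n,N\ge1$, let $P\in\cP_N$ have no critical value on the unit
circle, and put $U:=\{|P|<1\}$. Suppose that $F\in C^\infty(\CC)$ is
holomorphic outside a compact subset of $U$, and that $z^nF(z)\to a$ as
$z\to\infty$. Then
\[
\pi n|a|^2\le\int_U|F_{\overline z}|^2\,dA.
\]
\end{lemma}

\begin{proof}
Choose $R>1$ so that $F$ is holomorphic on $\{|P|>R^{-N}\}$. For
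$0<|w|<R$ and $0<t<R$, put
\[
u(w):=\frac1N\sum_{P(z)=w^{-N}}|w^{-n}F(z)|^2,
\qquad
m(t):=\frac1{2\pi}\int_0^{2\pi}u(te^{i\theta})\,d\theta,
\]
where roots are counted with multiplicity.

Unless $w^{-N}$ is a critical value of $P$, the roots are given near $w$
by holomorphic functions $z_1,\dots,z_N$, and then $f_j:=F\circ z_j$ is
holomorphic too. So $u$ is smooth and subharmonic off a finite set, and
this set misses the unit circle. At each root we have
$|w^{-n}F(z)|=|P(z)|^{n/N}|F(z)|$, and the right-hand side is a bounded
function of $z$ with limit $|a|$ at infinity. Hence $u$ is bounded, and
$u(w)\to|a|^2$ as $w\to0$. By the two facts above, $m$ is
non-decreasing, so $m(1)\ge|a|^2$ and $m'(1)\ge0$. The function
$M(t):=t^{2n}m(t)$ therefore satisfies
\begin{equation}\label{E:lower}
M'(1)=2n\,m(1)+m'(1)\ge2n|a|^2.
\end{equation}

Now $M(t)$ is the mean of $\frac1N\sum_j|f_j|^2$ over the circle
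$w=te^{i\theta}$, and the Cauchy--Riemann equations give
$t\,\partial_t|f_j|^2=2\im(\overline{f_j}\,\partial_\theta f_j)$.
Continue the roots along the unit circle. As $\theta$ runs from $0$ to
$2\pi$, the point $e^{-iN\theta}$ goes $N$ times clockwise round the
circle, so the paths $z_j(e^{i\theta})$ together cover the smooth
boundary $\partial U$ exactly $N$ times, in the negative direction. Thus
\begin{equation}\label{E:area}
M'(1)=-\frac1\pi\im\int_{\partial U}\overline F\,dF
=\frac2\pi\int_U\bigl(|F_{\overline z}|^2-|F_z|^2\bigr)\,dA.
\end{equation}
The second equality is Green's area formula, since the Jacobian of $F$
is $|F_z|^2-|F_{\overline z}|^2$. The lemma follows from
\eqref{E:lower} and \eqref{E:area}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:bound}]
We may take $K$ non-empty. Dilating $K$ by a factor $s>0$ multiplies
both sides of \eqref{E:bound} by $s^n$, so it is enough to show that
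$c(K)<1$ implies $b_n(K)\le1$.

If $c(K)<1$, then \eqref{E:cap} provides a non-constant monic polynomial
$P$ with $|P|<1$ on $K$. After adding a suitable small constant to $P$,
we may also assume that none of its finitely many critical values lies
on the unit circle. Take a $C^\infty$ function $\chi:\CC\to[0,1]$ that
equals $1$ on $K$ and has compact support in $\{|P|<1\}$. By the
Gram--Schmidt process, there is $q\in\cP_{n-1}$ orthogonal in
$L^2(\chi\,dA)$ to all polynomials of lower degree. Put
\[
\lambda:=\int|q|^2\chi\,dA>0,
\qquad
F(z):=\frac1\pi\int\frac{\overline{q(\zeta)}\,\chi(\zeta)}{z-\zeta}\,dA(\zeta).
\]
Since $1/(\pi z)$ is a fundamental solution of
$\partial/\partial\overline z$, the function $F$ is smooth and
$F_{\overline z}=\overline q\chi$. In the expansion of $F$ at infinity,
the coefficient of $z^{-k-1}$ is
$\frac1\pi\int\zeta^k\,\overline q\chi\,dA$. By orthogonality, this is
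$0$ for $k<n-1$ and $\lambda/\pi$ for $k=n-1$. So
Lemma~\ref{L:means} applies with $a=\lambda/\pi$, and gives
\[
\frac{n\lambda^2}{\pi}\le\int|q|^2\chi^2\,dA\le\lambda.
\]
Hence $\lambda\le\pi/n$. A primitive $p$ of $nq$ belongs to $\cP_n$ and
satisfies
\[
\int_K|p'|^2\,dA\le n^2\lambda\le\pi n.
\]
Therefore $b_n(K)\le1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proofs of Theorem~\ref{T:asymp} and Corollary~\ref{C:asymp}}

These deductions follow the plan of \cite[\S3]{Ra26}, with minor
shortcuts. If $A(K)=0$, then $b_n(K)=c_A(K)=0$ and $K$ has empty
interior, so both results hold. Assume from now on that $A(K)>0$. Let
$q_n$ be the element of $\cP_{n-1}$ of least norm in $L^2(K,dA)$, so that
\begin{equation}\label{E:qn}
\int_K|q_n|^2\,dA=\frac\pi n\,b_n(K)^2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:asymp}]
We show first that $b_n(K)^{1/n}\le c_A(K)$ for each $n$. By Gram's
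formula, the left-hand side of \eqref{E:qn} is $D_n/D_{n-1}$, where
$D_0:=1$ and
\[
D_n:=\det\Bigl(\int_Kz^i\overline z^{\,j}\,dA\Bigr)_{0\le i,j<n}>0.
\]
Thus $b_n(K)$ is a continuous function of finitely many moments of $K$.
Given a Borel set $E\subset K$ of full area, choose compact sets
$H_k\subset E$ with $A(K\setminus H_k)\to0$. Their moments converge to
those of $K$, so Theorem~\ref{T:bound} yields
\[
b_n(K)=\lim_{k\to\infty}b_n(H_k)\le\sup_kc(H_k)^n\le c(E)^n.
\]
Since $E$ was arbitrary, $b_n(K)\le c_A(K)^n$.

It remains to show that $c_A(K)\le\beta$ whenever
$\beta>\liminf_nb_n(K)^{1/n}$. For such a $\beta$, there is an infinite
set $J$ of integers $n\ge2$ with
$\sum_{n\in J}\beta^{-2n}b_n(K)^2<\infty$. By \eqref{E:qn}, the lower
semicontinuous function
\[
S:=\sum_{n\in J}\beta^{-2n}|q_n|^2
\]
is integrable over $K$. Hence the sets $E_k:=\{z\in K:S(z)\le k\}$ are
compact and increase to a set $E$ of full area in $K$. From
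\eqref{E:cap} we get $c(E_k)^{2n-2}\le k\beta^{2n}$ for all $n\in J$,
and so $c(E_k)\le\beta$. Capacity is continuous along increasing
sequences of Borel sets \cite[Theorem~5.1.3(b)]{Ra95}, whence
$c_A(K)\le c(E)\le\beta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:asymp}]
Let $H$ be a non-empty compact subset of the interior $K^\circ$, and
take $\delta>0$ so small that $K$ contains every disk of radius $\delta$
centred in $H$. For $n\ge2$, we combine \eqref{E:cap}, the sub-mean-value
property of $|q_n|^2$ and \eqref{E:qn} to get
\[
c(H)^{2n-2}\le\max_H|q_n|^2
\le\frac1{\pi\delta^2}\int_K|q_n|^2\,dA
\le\frac{b_n(K)^2}{\delta^2}.
\]
On taking $2n$-th roots and applying Theorem~\ref{T:asymp}, we find that
$c(H)\le c_A(K)$. It follows that $c(K^\circ)\le c_A(K)\le c(K)$, and by
hypothesis the outer terms are equal.
\end{proof}

\end{document}
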